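\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[The Schouten tensor and Rolle's theorem]{Rolle's theorem and the Ricci bounds given by the Schouten tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guan, Viaclovsky and Wang found a sharp lower bound for the Ricci curvature of a metric whose Schouten tensor lies in the cone $\Gamma_k^+$, and showed that this curvature is positive when $k\ge n/2$. We obtain their whole theorem by following the least zero of the characteristic polynomial as the polynomial is differentiated. The proof uses neither the convexity of the cone nor the Newton--Maclaurin inequalities. As an application, we find the best constant in the lower bound for the Ricci curvature by $\sigma_k^{1/k}$.
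\end{abstract}
\maketitle

\section{Introduction}

Consider a Riemannian manifold $(M,g)$ of dimension $n\ge3$, with Ricci tensor $Ric_g$, scalar curvature $R_g$ and Schouten tensor
\[
A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}\,g\Big).
\]
We write $\sigma_k$ for the elementary symmetric polynomial of degree $k$ in $n$ variables, and $\sigma_k(A_g)$ for its value on the eigenvalues of $A_g$ relative to $g$.

\begin{defi}
For $1\le k\le n$, the cone $\Gamma_k^+$ is the connected component of $(1,\dots,1)$ in $\{a\in\R^n:\sigma_k(a)>0\}$, and $\bar\Gamma_k^+$ is its closure. The $\Gamma_k$-curvature of $g$ at $x\in M$ is called positive if the vector of eigenvalues of $A_g(x)$ belongs to $\Gamma_k^+$, and nonnegative if it belongs to $\bar\Gamma_k^+$.
\end{defi}

The purpose of this note is to prove the following result \cite[Theorem 1]{GVW} directly from this definition.

\begin{thm}[Guan--Viaclovsky--Wang]\label{main}
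Let $2\le k\le n$, and suppose that the $\Gamma_k$-curvature of $g$ is nonnegative at $x$. Then, at $x$,
\begin{equation}\label{first}
Ric_g\ge\frac{2k-n}{2n(k-1)}\,R_g\, g.
\end{equation}
If $k\ge n/2$, then also
\begin{equation}\label{second}
Ric_g\ge\frac{(2k-n)(n-1)}{k-1}\binom nk^{-1/k}\sigma_k^{1/k}(A_g)\, g\ \ge\ 0.
\end{equation}
If $k\ge n/2$ and the $\Gamma_k$-curvature is positive at $x$, then $Ric_g>0$ at $x$.
\end{thm}

\noindent{\it Remark.} As $n\ge3$, every integer $k\ge n/2$ satisfies $k\ge2$.

\medskip

The same proof gives a little more.

\begin{cor}\label{best}
For $k>n/2$, the constant in \eqref{second} may be multiplied by $\theta^{1/k}$, where $\theta=\frac{n(k-1)}{2k-n}>1$. The resulting inequality between eigenvalues is attained in $\Gamma_k^+$.
\end{cor}

Dimensions three and four were treated earlier in \cite{GV} and \cite{CGY}. The proof in \cite{GVW} rests on G{\aa}rding's theorem \cite{Garding} that $\Gamma_k^+$ is convex. It takes a first variation of $\sigma_k$ at a boundary point of the cone to get \eqref{first}, and a second variation to get positivity when $k=n/2$.

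Two shorter routes to \eqref{first} are known. One uses convexity to replace $n-1$ of the eigenvalues by their average; this seems to be folklore, and the extension to other convex symmetric cones is noted in \cite{LN}. The other is due to Trudinger and Wang, whose Lemma 4.2 in \cite{TW}, with $l=1$, amounts to the same eigenvalue inequality. It combines Newton's inequalities with the fact that deleting a coordinate maps $\Gamma_k^+$ into $\Gamma_{k-1}^+$. Both routes thus draw on the theory of these cones, and both reach \eqref{second} through Maclaurin's inequality.

Of that theory we keep only the opening step, which is an application of Rolle's theorem, and we include its proof. Beyond this we need only the continuity of the zeros of a monic polynomial and the inequalities between the harmonic, geometric and arithmetic means. Theorem~\ref{main} is proved in Section 2, where all its assertions are read off from a single inequality. Section 3 contains the proof of Corollary~\ref{best} and the case of equality in \eqref{first}.

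\section{Curvature bounds}

For $a\in\R^n$ put $m=\sigma_1(a)/n$ and
\[
p_j(t)=\binom nj^{-1}\sigma_j(t-a_1,\dots,t-a_n)=t^j-jm\,t^{j-1}+\cdots,\qquad 1\le j\le n.
\]
We begin with the classical facts about these polynomials. The idea of describing the cone by their zeros is G{\aa}rding's \cite{Garding}.

\begin{pro}\label{zeros}
The zeros of $p_j$ are real, their mean is $m$, and their product is $\binom nj^{-1}\sigma_j(a)$. The least zero $r_j=r_j(a)$ is positive on $\Gamma_j^+$ and nonnegative on $\bar\Gamma_j^+$.
\end{pro}

\begin{proof}
We have $p_n=\prod_i(t-a_i)$ and $p_j'=jp_{j-1}$, so the zeros are real by Rolle's theorem. Their mean and product are given by the coefficients of $p_j$. In particular, the continuous function $r_j$ does not vanish on the connected set $\Gamma_j^+$. Since $r_j(1,\dots,1)=1$, it is positive there, and so nonnegative on the closure.
\end{proof}

It remains to compare $r_k$ with $r_n=\min_i a_i$, which we do one derivative at a time. Linear inequalities between the zeros of a polynomial and those of its derivative are an old subject (see \cite{Popoviciu}, \cite{Peyser}), and no novelty is claimed for the following one in itself.

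\begin{lem}\label{step}
Let $p$ be a polynomial of degree $d\ge3$ whose zeros are real and have mean $m$. If $r$ is the least zero of $p$ and $s$ is the least zero of $p'$, then
\[
\frac{m-r}{d-1}\le\frac{m-s}{d-2}.
\]
\end{lem}

\begin{proof}
The assertion is equivalent to $m-s\ge(d-2)(s-r)$. Let $r\le x_2\le\dots\le x_d$ be the zeros of $p$. If $r=x_2$, then $s=r\le m$ and we are done. Otherwise $r<s<x_2$ by Rolle's theorem. The equation $p'(s)/p(s)=0$ and the arithmetic--harmonic mean inequality then give
\[
\frac1{s-r}=\sum_{i=2}^d\frac1{x_i-s}\ge\frac{(d-1)^2}{\sum_{i=2}^d(x_i-s)}=\frac{(d-1)^2}{d(m-s)+(s-r)}.
\]
Clearing the positive denominators, we get $d(m-s)\ge d(d-2)(s-r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $a$ be the vector of eigenvalues of $A_g(x)$. Lemma~\ref{step}, applied to $p_j$ for each $j$ with $k<j\le n$, yields
\begin{equation}\label{chain}
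\frac{m-r_n}{n-1}\le\frac{m-r_k}{k-1}.
\end{equation}
By the definition of $A_g$ we have $R_g=2n(n-1)m$ and $Ric_g=(n-2)A_g+nm\,g$. The least eigenvalue of $Ric_g$ is therefore $\rho=2(n-1)m-(n-2)(m-r_n)$, and \eqref{chain} becomes
\begin{equation}\label{key}
\rho\ge\frac{n-1}{k-1}\Big((2k-n)\,m+(n-2)\,r_k\Big).
\end{equation}
Now use Proposition~\ref{zeros}. Since $r_k\ge0$, \eqref{key} gives \eqref{first}. Since the zeros of $p_k$ are nonnegative, their arithmetic mean $m$ is at least their geometric mean $\binom nk^{-1/k}\sigma_k^{1/k}(a)\ge0$. For $k\ge n/2$, \eqref{key} therefore gives \eqref{second}. It also gives $\rho>0$ when $k\ge n/2$ and $a\in\Gamma_k^+$, because then $r_k>0$.
\end{proof}

\section{Extremal cases of the curvature bounds}

We now test \eqref{key} on the vectors $a=(b,c,\dots,c)$ with $b\le c$. For these,
\begin{equation}\label{model}
p_k(t)=(t-r_k)(t-c)^{k-1},\qquad r_k=\frac{kb+(n-k)c}{n}.
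\end{equation}
Both sides of \eqref{chain} equal $(c-b)/n$, so \eqref{key} is an equality. Those vectors of this form with $r_k>0$ make up a convex set which contains $(1,\dots,1)$ and on which $\sigma_k>0$. Hence they lie in $\Gamma_k^+$, and those with $r_k=0$ lie in $\bar\Gamma_k^+$.

\begin{proof}[Proof of Corollary~\ref{best}]
Let $r_k=z_1\le\dots\le z_k$ be the zeros of $p_k$. By the arithmetic--geometric mean inequality,
\begin{align*}
(2k-n)m+(n-2)r_k&=(2k-n)\,\frac{\theta z_1+z_2+\dots+z_k}{k}\\
&\ge(2k-n)\,\theta^{1/k}\binom nk^{-1/k}\sigma_k^{1/k}(a).
\end{align*}
Inserting this in \eqref{key} proves the improved bound. In \eqref{model}, take $c=\theta$ and choose $b<c$ so that $r_k=1$. Then $a\in\Gamma_k^+$ and $\theta z_1=z_2=\dots=z_k$, so equality holds throughout.
\end{proof}

We finish with the case of equality in \eqref{first}. For $k=n/2$ this recovers \cite[Lemma 2]{GVW}.

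\begin{pro}
Let $2\le k<n$, and suppose that the $\Gamma_k$-curvature of $g$ is nonnegative at $x$. The least eigenvalue of $Ric_g(x)$ equals $\frac{2k-n}{2n(k-1)}R_g(x)$ if and only if the eigenvalues of $A_g(x)$ are $-\frac{n-k}{k}c,c,\dots,c$ for some $c\ge0$.
\end{pro}

\begin{proof}
Equality holds exactly when $r_k=0$ and \eqref{chain} is an equality. By \eqref{model}, the listed eigenvalues have both properties. Conversely, as $k<n$, equality in \eqref{chain} requires equality in Lemma~\ref{step} for $p_n$. In the first case of the proof of that lemma this means $m=r$, and in the second it means that the harmonic and arithmetic means agree. Either way $x_2=\dots=x_n$. Thus, up to order, $a=(b,c,\dots,c)$ with $b\le c$, and $r_k=0$ gives $b=-\frac{n-k}{k}c$ and $c\ge0$.
\end{proof}

\end{document}
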